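\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title[Bounded orbits on $\SL_3(\RR)/\SL_3(\ZZ)$]{A short proof of the winning property of bounded orbits on $\SL_3(\RR)/\SL_3(\ZZ)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short elementary proof of the theorem of An, Guan and Kleinbock that the unimodular lattices in $\RR^3$ with bounded orbits under countably many given diagonalizable flows form a hyperplane absolute winning set, and hence a set of full Hausdorff dimension.
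\end{abstract}

\maketitle

\section{Introduction}

The theorem reproved in this paper has its origin in Diophantine approximation with weights. For $\lambda,\mu\ge0$ with $\lambda+\mu=1$, let $\Bad(\lambda,\mu)$ be the set of $(x,y)\in\RR^2$ such that
$$\inf_{(p,r,q)\in\ZZ^2\times\NN}\max\{q^\lambda|qx-p|,\ q^\mu|qy-r|\}>0.$$
Using the game that now bears his name, Schmidt \cite{Sc} showed that $\Bad(\frac12,\frac12)$ is \textsl{thick}: it has full Hausdorff dimension in every non-empty open set. His conjecture that these sets intersect for different weights was settled by Badziahin, Pollington and Velani \cite{BPV}. An \cite{An} then proved that each $\Bad(\lambda,\mu)$ is winning, and Nesharim and Simmons \cite{NS} that it is hyperplane absolute winning (HAW, see \S\ref{S:games}).

These results have a dynamical meaning. Throughout the paper we put
$$G=\SL_3(\RR),\qquad X=G/\SL_3(\ZZ),$$
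and regard $X$ as the space of unimodular lattices in $\RR^3$. For $F\subset G$ let
$$E(F):=\{\Lambda\in X: F\Lambda\text{ is bounded in }X\}.$$
By the work of Dani \cite{Da} and Kleinbock \cite{Kl}, $\Bad(\lambda,\mu)$ is a two-dimensional slice of $E(F^+)$ for $F^+=\{\diag(e^{\lambda t},e^{\mu t},e^{-t}):t\ge0\}$. Kleinbock and Margulis \cite{KM} proved that $E(F)$ is thick for every non-quasiunipotent one-parameter subgroup $F$, by a method that treats one flow at a time. Several flows were handled at once by An, Guan and Kleinbock \cite{AGK}, who established the next three theorems. In them ``diagonalizable'' means diagonalizable over $\CC$.

\begin{theorem}\label{T:dim}
If $F_1,F_2,\dots$ are diagonalizable one-parameter subgroups of $G$, then $\bigcap_nE(F_n)$ is thick in $X$.
\end{theorem}

This is a consequence of a winning property of each individual flow:

\begin{theorem}\label{T:X}
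If $\{g_t\}$ is a diagonalizable one-parameter subgroup of $G$ and $F^+=\{g_t:t\ge0\}$, then $E(F^+)$ is HAW on $X$.
\end{theorem}

The same property holds along the orbits of the expanding horospherical subgroup $H(F^+):=\{h\in G: g_t^{-1}hg_t\to I\text{ as }t\to+\infty\}$:

\begin{theorem}\label{T:H}
For $F^+$ as above and every $\Lambda\in X$, the set $\{h\in H(F^+):h\Lambda\in E(F^+)\}$ is HAW on $H(F^+)$.
\end{theorem}

We know of two earlier proofs. The original one passes to Diophantine inequalities, attaches an integer linear form and a height to each pair consisting of a ball and a rational point, sorts the rational points by height and denominator, and analyzes the resulting classes case by case. Recently Wu \cite{Wu1,Wu2} extended the three theorems to all Lie groups and lattices, building on the work of Beresnevich, Nesharim and Yang \cite{BNY}. That approach uses the quantitative non-divergence estimate for fractal measures \cite{KLW}, the Cantor potential game on the supports of such measures, and a criterion for the HAW property that rests on Borel determinacy.

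The proof below is confined to $\SL_3$, but it needs none of these tools. Beyond linear algebra and calculus, we use only Mahler's compactness criterion and the formal properties of HAW sets recalled in \S\ref{SS:mfd}. A single argument covers all weights and all base points, on $X$ and on $H(F^+)$ alike.

The idea is as follows. Suppose that $g_th\Lambda$ has a short vector. We walk from $g_t$ back towards the identity along a square grid in the Weyl chamber, halving the threshold for ``short'' at each step, for as long as the lattice or its dual has a short vector. Where the walk stops, the short vector is only barely short. This forces it to be unique up to scaling for all $h$ in a fairly large ball, and it confines $h$ to a thin neighborhood of one hyperplane in that ball. These neighborhoods are sparse enough to be avoided in the game.

Several of the ingredients are borrowed. The use of an auxiliary diagonal action with exponentially decreasing thresholds comes from \cite{BNY}. The two directions of our grid are the two auxiliary flows of \cite{Wu1}, and Step 2 in \S\ref{S:key} is an elementary counterpart of the dichotomy in \cite[\S4.1]{Wu1}; this is the closest earlier work. Playing vectors against dual vectors goes back to \cite{BPV,An,AGK}, and the uniqueness argument in Step 1 is of a kind familiar from proofs of non-divergence. Lemma \ref{L:game} is due to Fishman, Simmons and Urba\'nski \cite{FSU}. Our contribution is the stopping rule together with Lemma \ref{L:key}, which replaces both the Diophantine analysis of \cite{AGK} and the measure estimates of \cite{BNY,Wu1,Wu2}.

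Games are discussed in \S\ref{S:games}. In \S\ref{S:discrete} we state a discrete version of the main theorems and reduce it to Lemma \ref{L:key}, which is proved in \S\ref{S:key}. Theorems \ref{T:X} and \ref{T:H} follow in \S\ref{S:proofs}. The final section, which is not needed for these theorems, applies the same argument to non-diagonalizable flows.

\section{Preliminaries on games}\label{S:games}

\subsection{The hyperplane absolute game}

By a \textsl{slab of width $w$} in $\RR^d$ we mean the open $w$-neighborhood of an affine hyperplane. The width of a slab $P$ is denoted by $w(P)$.

Let $W\subset\RR^d$ be open, $S\subset W$ and $0<\beta<\frac13$. The following game comes from \cite{BFKRW,KW}. Bob opens with a closed Euclidean ball $B_0\subset W$. Once he has played a ball $B_m$ of radius $\rho_m$, Alice deletes a slab of width at most $\beta\rho_m$. Bob must answer with a closed ball $B_{m+1}\subset B_m$ that misses this slab and has radius $\rho_{m+1}\ge\beta\rho_m$. Alice wins if $\bigcap_mB_m$ meets $S$. If she has a winning strategy for every $\beta$, then $S$ is called \textsl{HAW on $W$}.

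\begin{remark}\label{R:zero}
It is enough to find a strategy that wins all plays with $\rho_m\to0$. Indeed, Bob may open with any ball in $W$, and since $\beta<\frac13$ he can always take $\rho_{m+1}=\beta\rho_m$. So the existence of such a strategy implies that $S$ is dense in $W$. In a play with $\rho_m\not\to0$ the set $\bigcap_mB_m$ contains a ball, and therefore meets $S$.
\end{remark}

\subsection{HAW sets on manifolds}\label{SS:mfd}

A subset of a smooth manifold is \textsl{HAW} if it is HAW in every chart of an atlas. This does not depend on the atlas \cite{KW}. Clearly a set containing an HAW set is HAW.

\begin{lemma}[{\cite{BFKRW}, \cite[Proposition 3.5]{KW}}]\label{L:formal}
HAW subsets of manifolds are thick. The HAW property is preserved by countable intersections and by $C^1$ diffeomorphisms.
\end{lemma}

\subsection{Deduction of Theorem \ref{T:dim} from Theorem \ref{T:X}}

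For $F=\{g_t:t\in\RR\}$ we have $E(F)=E(\{g_t:t\ge0\})\cap E(\{g_{-t}:t\ge0\})$. By Theorem \ref{T:X}, $\bigcap_nE(F_n)$ is therefore a countable intersection of HAW sets, and Lemma \ref{L:formal} shows that it is thick.

\subsection{Avoiding many slabs}

Although Alice deletes only one slab per turn, she can avoid a large family of thin ones. This is the content of \cite[Theorem C.8]{FSU}. We include the argument in the form that we need.

\begin{lemma}\label{L:game}
Given $d$ and $\beta$, there are $\gamma,\kappa>0$ with the following property. Suppose that after each move $B_m$ of Bob, Alice is shown a countable family $\cP_m$ of slabs with
\begin{equation}\label{E:budget}
\sum_{P\in\cP_m}\big(w(P)/\rho_m\big)^\gamma\le\kappa.
\end{equation}
Then she can play so that, if $\rho_m\to0$, the point of $\bigcap_mB_m$ lies in no slab of $\bigcup_m\cP_m$.
\end{lemma}

\begin{proof}
The functions $x\mapsto\xi\cdot x+s$ with $|\xi|=1$ and $|s|\le2$ form a compact set in the uniform norm on the unit ball. Choose a $\beta/2$-net in this set, with $N\ge2$ elements. After rescaling, it provides for each ball $B$ of radius $\rho$ a list of $N$ slabs of width $\beta\rho$ such that, for every slab $P$ with $w(P)\le\beta\rho/2$, one of them contains $P\cap B$. Take $\gamma>0$ so small that $\theta:=(1-1/N)\beta^{-\gamma}<1$, and put $\kappa=(1-\theta)(\beta/2)^\gamma$.

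Let $\Phi_m$ be the sum of $(w(P)/\rho_m)^\gamma$ over the slabs $P\in\cP_0\cup\dots\cup\cP_m$ that meet $B_m$. Alice maintains the inequality $\Phi_m\le(\beta/2)^\gamma$, which is true for $m=0$. If it holds for $m$, then each slab counted in $\Phi_m$ has width at most $\beta\rho_m/2$. So by deleting a suitable slab from the list for $B_m$, she removes terms whose sum is at least $\Phi_m/N$. As $\rho_{m+1}\ge\beta\rho_m$, this gives
$$\Phi_{m+1}\le\theta\Phi_m+\kappa\le(\beta/2)^\gamma.$$
If $\rho_m\to0$, a slab containing the limit point would force $\Phi_m\to\infty$, so there is no such slab.
\end{proof}

\section{A discrete version of Theorems \ref{T:X} and \ref{T:H}}\label{S:discrete}

We write $\|\cdot\|$ for the supremum norm on $\RR^3$ and for the associated operator norm, $e_{pq}$ for the matrix units, and $g^*$ for the inverse transpose of $g\in G$. The lattice dual to $\Lambda\in X$ is denoted by $\Lambda^*$, so that $(g\Lambda)^*=g^*\Lambda^*$. Put
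$$\delta(\Lambda):=\min\big\{\|\bv\|:\bv\in\Lambda\cup\Lambda^*,\ \bv\ne0\big\}.$$
By Mahler's criterion \cite[Chapter V]{Ca}, a subset of $X$ on which $\delta$ has a positive lower bound is bounded.

Let $\ZZ_+=\{0,1,2,\dots\}$, and order $\ZZ_+^2$ coordinatewise. For $a=(i,j)\in\ZZ_+^2$ put $|a|=i+j$ and
$$D_a:=\diag\big(4,\tfrac12,\tfrac12\big)^i\,\diag\big(2,2,\tfrac14\big)^j.$$
The diagonal entries $\alpha_1,\alpha_2,\alpha_3$ of $D_a$ satisfy
\begin{equation}\label{E:ratios}
\alpha_1/\alpha_2=8^i,\qquad\alpha_2/\alpha_3=8^j,\qquad\alpha_1/\alpha_3=8^{|a|}.
\end{equation}
Let $U_a$ be the group generated by the matrices $I+se_{pq}$ with $s\in\RR$ and $\alpha_p>\alpha_q$. By \eqref{E:ratios}, $a\le c$ implies $U_a\subset U_c$.

\begin{theorem}\label{T:discrete}
Let $c_0,c_1,\ldots\in\ZZ_+^2$ satisfy $|c_n|=n$, and let $M$ be a closed subgroup of $G$ containing all the groups $U_{c_n}$. Then for every $\Lambda\in X$ the set
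$$\big\{h\in M:\inf_n\delta(D_{c_n}h\Lambda)>0\big\}$$
is HAW on $M$.
\end{theorem}

Fix $\Lambda$, a smooth chart $x\mapsto h_x$ of $M$ defined on an open set $W\subset\RR^d$, and Bob's opening ball $B_0\subset W$. In this section and the next, the constants implied by $\ll$, $\gg$ and $\asymp$ depend on these data only. For $x\in B_0$ put $\delta_a(x):=\delta(D_ah_x\Lambda)$.

The \textsl{predecessors} of $a=(i,j)$ are those of the points $(i-1,j)$ and $(i,j-1)$ that lie in $\ZZ_+^2$. The walk described in the introduction stops on the sets
$$\Delta(a,\eta):=\big\{x\in B_0:\ \delta_a(x)<\eta,\text{ and }\delta_b(x)\ge\eta/2\text{ for each predecessor $b$ of $a$}\big\}.$$
Since $\|D_a^{\pm1}\|\le8^{|a|}$ and $\delta(h_x\Lambda)\gg1$ on $B_0$, we have
\begin{equation}\label{E:start}
\Delta(a,\eta)\ne\emptyset\quad\Longrightarrow\quad8^{-|a|}\ll\eta.
\end{equation}

All the geometry of the proof is in the next lemma, which we prove in \S\ref{S:key}.

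\begin{lemma}\label{L:key}
There are $C>0$ and $\eta_*\in(0,1)$, depending only on $\Lambda$, the chart and $B_0$, such that the following holds. If $U_a\subset M$, $0<\eta\le\eta_*$, and $B\subset B_0$ is a ball of radius at most $\eta^{-1/4}8^{-|a|}$, then $\Delta(a,\eta)\cap B$ is covered by two slabs of width $C8^{-|a|}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:discrete}]
Fix $\beta\in(0,\frac13)$, and let $\gamma,\kappa$ be given by Lemma \ref{L:game}. Put $\eta_k=2^{-k}\epsilon$ for $k\in\ZZ_+$, where $\epsilon\in(0,\eta_*]$ will be chosen small. Call a pair $(a,k)\in\ZZ_+^2\times\ZZ_+$ \textsl{admissible} if $a\le c_{|a|+k}$. For such a pair $U_a\subset M$. There are at most $k+1$ admissible pairs with given $k$ and $|a|$.

Suppose that $x\in B_0$ and $\delta_{c_n}(x)<\epsilon$ for some $n$. Let $k\le n$ be the largest integer for which there is $a\le c_n$ with $|a|=n-k$ and $\delta_a(x)<\eta_k$; the value $k=0$ qualifies. Then $(a,k)$ is admissible, and $x\in\Delta(a,\eta_k)$ by the maximality of $k$. In view of Remark \ref{R:zero}, it therefore suffices for Alice to ensure that, when $\rho_m\to0$, the limit point lies in no set $\Delta(a,\eta_k)$ with $(a,k)$ admissible.

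Put $r(a,k)=\eta_k^{-1/4}8^{-|a|}$. Let $\cP_0=\emptyset$. For $m\ge1$ and each admissible pair with
\begin{equation}\label{E:turn}
\rho_m\le r(a,k)<\rho_{m-1},
\end{equation}
put into $\cP_m$ the two slabs covering $\Delta(a,\eta_k)\cap B_m$ that Lemma \ref{L:key} provides. Since $\rho_{m-1}\le\rho_m/\beta$, these slabs have width
$$C8^{-|a|}=C\eta_k^{1/4}r(a,k)\le C\beta^{-1}\eta_k^{1/4}\rho_m,$$
and for each $k$ the condition \eqref{E:turn} allows at most $1+\log_8(1/\beta)$ values of $|a|$. Hence
$$\sum_{P\in\cP_m}\big(w(P)/\rho_m\big)^\gamma\le2\big(1+\log_8(1/\beta)\big)(C/\beta)^\gamma\,\epsilon^{\gamma/4}\sum_{k=0}^\infty(k+1)2^{-k\gamma/4}.$$
The series converges, so \eqref{E:budget} holds for all $m$ if $\epsilon$ is small enough. Moreover, if $\Delta(a,\eta_k)\ne\emptyset$, then $r(a,k)\ll\epsilon^{3/4}$ by \eqref{E:start}. Decreasing $\epsilon$, we may assume that $r(a,k)<\rho_0$ for all such pairs.

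Let Alice follow the strategy of Lemma \ref{L:game}, and suppose that $\rho_m\to0$. Every admissible pair with $\Delta(a,\eta_k)\ne\emptyset$ satisfies \eqref{E:turn} for some $m\ge1$. The limit point lies in $B_m$ and in no slab of $\cP_m$, so it does not lie in $\Delta(a,\eta_k)$.
\end{proof}

\section{Proof of Lemma \ref{L:key}}\label{S:key}

Write $a=(i,j)$, $D_a=\diag(\alpha_1,\alpha_2,\alpha_3)$ and $\omega=8^{-|a|}=\alpha_3/\alpha_1$. We may assume that $\Delta(a,\eta)\ne\emptyset$. Then $\omega\ll\eta$ by \eqref{E:start}. In particular, if $\eta_*$ is small, then $a\ne(0,0)$. Choose the following predecessor $b$ of $a$:
\begin{equation}\label{E:back}
\begin{aligned}
b&=(i,j-1),&\quad D_bD_a^{-1}&=\diag(\tfrac12,\tfrac12,4),&\quad&\text{if }j>0;\\
b&=(i-1,0),&\quad D_bD_a^{-1}&=\diag(\tfrac14,2,2),&\quad&\text{if }j=0.
\end{aligned}
\end{equation}
These two matrices and their inverses have norm at most $4$, so
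\begin{equation}\label{E:barely}
\delta_a(x)\ge\delta_b(x)/4\ge\eta/8\qquad\text{for all }x\in\Delta(a,\eta).
\end{equation}

Call $\bv\in\Lambda\setminus\{0\}$ a \textsl{witness} for $x$ if $\|D_ah_x\bv\|<\eta$, and let $Z$ be the set of points of $\Delta(a,\eta)\cap B$ that have a witness. In Steps 1--3 we cover $Z$ by one slab, assuming as we may that $Z\ne\emptyset$. Fix $x\in Z$ and a witness $\bv$ for $x$. Let $y$ be any point of $Z$, possibly $x$ itself, and let $\bv'$ be a witness for $y$.

\medskip

\textbf{Step 1.} \emph{The vectors $\bv$ and $\bv'$ are proportional.} We have $\|h_xh_y^{-1}-I\|\ll|x-y|\le2\eta^{-1/4}\omega$, and conjugation by $D_a$ multiplies each matrix entry by at most $\omega^{-1}$. Hence
$$\|D_ah_x\bv'\|\le\|D_ah_xh_y^{-1}D_a^{-1}\|\cdot\|D_ah_y\bv'\|\ll\eta^{-1/4}\cdot\eta=\eta^{3/4},$$
and therefore
$$\|D_ah_x\bv\times D_ah_x\bv'\|\ll\eta^{7/4}.$$
This cross product belongs to $(D_ah_x\Lambda)^*$, because any three vectors of a unimodular lattice have integer determinant. If $\eta_*$ is small, its norm is less than $\eta/8$, and then it vanishes by \eqref{E:barely}.

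\medskip

\textbf{Step 2.} For $z\in W$ let $f(z)$ be the first coordinate of $h_z\bv/\|\bv\|$. \emph{We claim that}
\begin{equation}\label{E:f}
|f(y)|\ll\omega\qquad\text{and}\qquad|\nabla f(y)|\gg1.
\end{equation}
Put $\bu=(u_1,u_2,u_3)^T=h_y\bv'$, so that $\|\bu\|\asymp\|\bv'\|$. All coordinates of $D_a\bu$ have modulus less than $\eta$. On the other hand $\delta_b(y)\ge\eta/2$, so some coordinate of $D_b\bu$, say the $q$-th, has modulus at least $\eta/2$. Thus the $q$-th diagonal entry of $D_bD_a^{-1}$ exceeds $\frac12$. By \eqref{E:back}, either $q=3$, or $q=2$ and $j=0$. In both cases $\alpha_q=\alpha_3$ and $4\alpha_3|u_q|\ge\eta/2$. Consequently $\alpha_p|u_p|<\eta\le8\alpha_3|u_q|$ for $p=1,2,3$, which gives
\begin{equation}\label{E:u}
|u_1|\le8\omega\|\bu\|\qquad\text{and}\qquad|u_q|\ge\|\bu\|/8.
\end{equation}

By Step 1, $\bv/\|\bv\|=\pm\bv'/\|\bv'\|$. So $f(y)=\pm u_1/\|\bv'\|$, and the first half of \eqref{E:f} follows from \eqref{E:u}. Since $\alpha_1>\alpha_q$ and $U_a\subset M$, the curve $s\mapsto(I+se_{1q})h_y$ lies in $M$. Its velocity at $s=0$, read in the chart, has length $\ll1$, because $B_0$ is compact. The derivative of $f$ along this curve is $\pm u_q/\|\bv'\|$, which has modulus $\gg1$ by \eqref{E:u}. This proves the second half of \eqref{E:f}.

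\medskip

\textbf{Step 3.} \emph{The set $Z$ lies in a slab of width $\ll\omega$.} The second derivatives of $f$ on $B_0$ are bounded independently of $\bv$. By Taylor's formula, \eqref{E:f} at $x$ and at $y$, and the bound $\omega\ll\eta<1$,
$$|\nabla f(x)\cdot(y-x)|\ll|f(x)|+|f(y)|+|y-x|^2\ll\omega+\eta^{-1/2}\omega^2\ll\omega.$$
As $|\nabla f(x)|\gg1$, every $y\in Z$ is at distance $\ll\omega$ from the hyperplane through $x$ orthogonal to $\nabla f(x)$.

\medskip

At the remaining points $z$ of $\Delta(a,\eta)\cap B$, the dual lattice $(D_ah_z\Lambda)^*$ has a nonzero vector of norm less than $\eta$. These points are handled by symmetry. Let $J$ be the permutation matrix that reverses the order of the coordinates. The automorphism $\tau(g)=Jg^*J$ of $G$ takes $D_{(i,j)}$ to $D_{(j,i)}$ and $U_{(i,j)}$ to $U_{(j,i)}$, and
$$J\big(D_{(i,j)}h_z\Lambda\big)^*=D_{(j,i)}\,\tau(h_z)\,J\Lambda^*\qquad\text{for all }(i,j)\in\ZZ_+^2.$$
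So if we replace $(i,j)$, $M$, $h_z$, $\Lambda$ by $(j,i)$, $\tau(M)$, $\tau(h_z)$, $J\Lambda^*$, the set $\Delta(a,\eta)$ is unchanged and each of the remaining points acquires a witness. Steps 1--3, applied to the new data, provide the second slab. \qed

\section{Proofs of Theorems \ref{T:X} and \ref{T:H}}\label{S:proofs}

We show that for every closed subgroup $M\supset H(F^+)$ and every $\Lambda\in X$,
\begin{equation}\label{E:both}
\{h\in M:h\Lambda\in E(F^+)\}\quad\text{is HAW on }M.
\end{equation}
The case $M=H(F^+)$ is Theorem \ref{T:H}. The case $M=G$ gives Theorem \ref{T:X}, because the covering map $h\mapsto h\Lambda$ turns sufficiently small charts of $G$ into an atlas of $X$.

By the real Jordan decomposition, $g_t$ is the product of two commuting one-parameter subgroups of $G$, one diagonalizable over $\RR$ and the other relatively compact. Dropping the second factor changes neither $E(F^+)$ nor $H(F^+)$. Also, \eqref{E:both} is unaffected if we conjugate $F^+$ and $M$ by some $g\in G$ and replace $\Lambda$ by $g\Lambda$. So we may assume that $g_t$ is diagonal, with non-increasing entries for $t\ge0$. If $g_t=I$ for all $t$, then $E(F^+)=X$ and there is nothing to prove. Otherwise, after rescaling time,
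$$g_t=\diag\big(4,\tfrac12,\tfrac12\big)^{\sigma t}\,\diag\big(2,2,\tfrac14\big)^{(1-\sigma)t}\qquad\text{for some }\sigma\in[0,1].$$

Put $c_n=(\lfloor\sigma n\rfloor,\,n-\lfloor\sigma n\rfloor)$. The first coordinate of $c_n$ vanishes if $\sigma=0$, and the second vanishes if $\sigma=1$. Hence $U_{c_n}\subset H(F^+)\subset M$ by \eqref{E:ratios}. For $n\le t\le n+1$ the matrix $g_tD_{c_n}^{-1}$ lies in a fixed compact subset of $G$. So by Mahler's criterion, $h\Lambda\in E(F^+)$ whenever $\inf_n\delta(D_{c_n}h\Lambda)>0$. Now \eqref{E:both} follows from Theorem \ref{T:discrete}. \qed

\section{Generalizations}\label{S:general}

The points $c_n$ in Theorem \ref{T:discrete} need not stay near a ray, and the proof uses no relation between different values of $n$. This allows us to replace the flow by a sequence of unrelated matrices.

\begin{theorem}\label{T:sequence}
Let $F=\{g_n:n\in\NN\}\subset G$, and suppose that the number of $n$ with $T\le\|g_n\|\,\|g_n^{-1}\|\le2T$ is bounded uniformly in $T\ge1$. Then $E(F)$ is HAW on $X$.
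\end{theorem}

\begin{proof}
By the singular value decomposition, each $g\in G$ can be written as $g'D_cR$, where $g'$ lies in a fixed compact set, $c\in\ZZ_+^2$ and $R\in\SO(3)$. Here $8^{|c|}\asymp\|g\|\,\|g^{-1}\|$, and the factor $g'$ does not affect boundedness. By Lemma \ref{L:formal} we may split $F$ into finitely many parts, and we may also enlarge and reindex each part. So we can assume that $F=\{D_{c_n}R_n:n\in\ZZ_+\}$ with $|c_n|=n$ and $R_n\in\SO(3)$.

Repeat the proof of Theorem \ref{T:discrete} with $M=G$, but for an admissible pair $(a,k)$ define $\Delta(a,\eta_k)$ using the chart $x\mapsto R_{|a|+k}h_x$. The walk that starts from $c_n$ involves only pairs with $|a|+k=n$, so it takes place in one chart. The constants in \eqref{E:start} and Lemma \ref{L:key} depend on the chart only through its $C^2$ norm on $B_0$ and a bound on $B_0$ for the inverse of its differential. They are therefore uniform over the charts $x\mapsto Rh_x$ with $R\in\SO(3)$, and the rest of the proof is unchanged. Thus $\{h\in G:\inf_n\delta(D_{c_n}R_nh\Lambda)>0\}$ is HAW on $G$, and we pass to $X$ as in \S\ref{S:proofs}.
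\end{proof}

If $g_t=\exp(tY)\in G$ and $Y$ has an eigenvalue with nonzero real part, then the Jordan form of $Y$ gives $\|g_n\|\,\|g_n^{-1}\|\asymp n^le^{\chi n}$ for some $l\ge0$ and $\chi>0$, with constants depending on $Y$. Hence Theorems \ref{T:dim} and \ref{T:X} also hold for all non-quasiunipotent one-parameter subgroups of $G$, diagonalizable or not.

Theorem \ref{T:sequence} is an analogue of a result of Broderick, Fishman and Simmons \cite{BFS} on lacunary sequences of matrices acting on Euclidean space. For quasi-rays in suitable cones, on general homogeneous spaces of semisimple groups, the thickness of $E(F)$ was recently proved by Kleinbock and Neckrasov \cite{KN} using equidistribution.

\end{document}
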